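\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newcommand{\subs}[1]{\medskip\refstepcounter{equation}\noindent{\bf(\theequation)\quad #1.}\ }
\newcommand{\ap}{\alpha}
\newcommand{\AN}{\mathfrak{An}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\Row}{\operatorname{Row}}
\newcommand{\Rvac}{\operatorname{Rvac}}
\newcommand{\GR}[2]{\mathbf{#1}_{#2}}

\begin{document}
\title{A duality for {\sf ad}-nilpotent ideals in all simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper is about the duality problem for {\sf ad}-nilpotent ideals. Let $\mathfrak g$ be a simple Lie algebra of rank $p$, with a Borel subalgebra $\mathfrak b$ and positive roots $\Delta^+$. An ideal of $\mathfrak b$ contained in $[\mathfrak b,\mathfrak b]$ is determined by its generators, which form an antichain in $\Delta^+$. Panyushev \cite{P} showed that the number of generators is the codimension of a face of the Cellini--Papi simplex. For the series $\mathbf A$, $\mathbf B$, $\mathbf C$, he constructed an involution exchanging the ideals with $k$ and with $p-k$ generators. He conjectured that every $\mathfrak g$ has a natural involution of this kind, with six properties that we recall in (\ref{conj}).

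Hopkins and Joseph \cite{HJ} identified Panyushev's involution with the operator called rowvacuation. Defant and Hopkins \cite{DH} proved that rowvacuation also works for $\GR{D}{p}$ and $\GR{G}{2}$. They found that it fails for $\GR{F}{4}$, $\GR{E}{6}$, $\GR{E}{7}$, $\GR{E}{8}$, and left these cases open. We know of no later treatment of them.

Our main result, Theorem~\ref{main}, gives an involution with all six properties for every root system. It extends the known involutions, and it commutes with isomorphisms of based root systems and with the foldings onto $\GR{B}{p}$, $\GR{C}{p}$, $\GR{F}{4}$, $\GR{G}{2}$. The word ``natural'' is not defined in \cite{P}, and we obtain it in this functorial sense only. We do not find a closed formula. In the four open types, some antichains with between $2$ and $p-2$ elements are paired by means of a lexicographic order. For the antichains with $1$ or $p-1$ elements, no ordering is used.

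In Section~\ref{count}, we prove the numerical symmetry required by the construction, with long and short generators counted separately. The argument is case-free and starts from Sommers' refinement \cite{So} of Panyushev's theorem on faces. The symmetry could also be extracted from the comparison of antichains with noncrossing partitions, made case by case in \cite{AR} and uniformly by Douvropoulos and Josuat-Verg\`es \cite{DJ}. We borrow from \cite{DJ} the idea of combining the Fomin--Reading recursion \cite{FR} with identities for the $W$-Laplacian \cite{CD}, but we use neither noncrossing partitions nor clusters.

In Section~\ref{rich}, we give an explicit bijection, uniform in its definition and its proof, between the positive roots and the ideals with $p-1$ generators (Theorem~\ref{lines}). A case-free proof that these sets have the same size was asked for in \cite[Sect.\,6]{P}, and Ringel \cite{R} studied them type by type. As a consequence, we obtain a bijection of the kind conjectured by Chapoton \cite[Conj.\,5.4]{Ch}.

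The duality is constructed in Section~\ref{duality}. In Section~\ref{last}, we write it out for $\GR{F}{4}$. We also show that in the four open types no duality can reverse rowmotion, as the classical ones do.

\section{Preliminaries on antichains and duality}\label{prelim}

\subs{Notation}\label{notation}
Let $\Delta$ be a reduced root system spanning a Euclidean space $V$, with base $\Pi\subset\Delta^+$, rank $p$, Weyl group $W$ and open fundamental chamber $\cC$. For $J\subset\Pi$, the subsystem with base $J$ is $\Delta(J)$. If $\Delta$ is irreducible, then $h$ is its Coxeter number and $\Delta^+(k)$ is the set of roots of height $k$. We write $\AN(\Delta^+)$ for the set of antichains, and $I(\Gamma)$ for the ideal generated by $\Gamma$. The \emph{support} of a set of positive roots is the least $J$ such that the set lies in $\Delta(J)$.

A \emph{colouring} is a $W$-invariant map $\Delta\to\{1,2\}$, possibly constant. It restricts to any subsystem. Outside Section~\ref{count}, the roots of an irreducible system are coloured by their length. The \emph{content} of a set of roots is the pair recording its number of elements of each colour. The content of $\Pi$ is denoted by $(p_1,p_2)$. Two antichains are \emph{complementary} if their contents add up to $(p_1,p_2)$.

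A \emph{parabolic subsystem} is the intersection of $\Delta$ with a subspace. These subsystems form a geometric lattice $\cL$ under inclusion, with M\"obius function $\mu$ and covering relation $\lessdot$. For $X\in\cL$, let $r(X)$ be its rank, $W_X$ its Weyl group, $\Pi(X)$ its base in $\Delta^+$, and $(r_1(X),r_2(X))$ the content of $\Pi(X)$. For $X\subset Y$ in $\cL$, set
\[
 \chi_{X,Y}(t)=\sum_{X\subset Z\subset Y}\mu(X,Z)\,t^{r(Y)-r(Z)} .
\]
Let $u(X,Y)$ be the number of bases of $Y$ containing a given base of $X$. These bases correspond to the chambers of the arrangement induced by $Y$ on $X^\perp$. Hence Zaslavsky's theorem \cite[3.11]{St} gives
\begin{equation}\label{zas}
 u(X,Y)=(-1)^{r(Y)-r(X)}\chi_{X,Y}(-1).
\end{equation}
In particular, $u(X,Y)=2$ if $X\lessdot Y$.

We use three known facts about ideals. First, an antichain has at most $p$ elements, and $\Pi$ is the only one with $p$ elements \cite[Prop.\,2.10]{P}. Second, for every ideal $I$ there is an $x\in\cC$ such that $(x,\gamma)>1$ for $\gamma\in I$ and $(x,\gamma)<1$ for $\gamma\in\Delta^+\setminus I$ \cite{Shi}. The third is the following.

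\begin{theorem}[{Sommers \cite[Theorem 1, Prop.\,6.6]{So}}]\label{sommers}
Let $\Delta$ be irreducible. Every antichain is $W$-conjugate to a subset of $\Pi$. For $Y\in\cL$, the number of antichains conjugate to $\Pi(Y)$ is $\chi_{Y,\Delta}(h+1)/[N_W(W_Y):W_Y]$.
\end{theorem}

\subs{The conjecture}\label{conj}
Conjecture 6.1 of \cite{P} asks for involutions $\Gamma\mapsto\Gamma^*$ of $\AN(\Delta^+)$, one for each $\Delta$, with the following properties.
\begin{itemize}
\item[\sf(i)] The involution acts on each irreducible component separately.
\item[\sf(ii)] $\#\Gamma+\#\Gamma^*=p$ for irreducible $\Delta$.
\item[\sf(iii)] If $\ap\in\Gamma\cap\Pi$, then $\Gamma^*$ is the dual of $\Gamma\setminus\{\ap\}$ in $\Delta(\Pi\setminus\{\ap\})$.
\item[\sf(iv)] If $\Gamma\subset\Delta(\Pi\setminus\{\ap\})$, then $\Gamma^*$ consists of $\ap$ and the dual of $\Gamma$ in $\Delta(\Pi\setminus\{\ap\})$.
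\item[\sf(v)] $\Delta^+(k)^*=\Delta^+(h+1-k)$ for irreducible $\Delta$ and $1\le k\le h$.
\item[\sf(vi)] Together, $\Gamma$ and $\Gamma^*$ have as many long roots, and as many short roots, as $\Pi$.
\end{itemize}
For irreducible $\Delta$, properties (ii) and (vi) say that $\Gamma$ and $\Gamma^*$ are complementary.

\subs{Rowvacuation and folding}\label{rvac}
\emph{Rowmotion} sends an antichain $\Gamma$ to the set $\Row\Gamma$ of minimal elements among the positive roots lying below no element of $\Gamma$. Its inverse sends $\Gamma$ to the set of maximal elements of $\Delta^+\setminus I(\Gamma)$. Let $\tau_k$ remove from $\Gamma$ its roots of height $k$, and at the same time add the roots of height $k$ that are comparable with no element of $\Gamma$. If $m$ is the largest height, then $\Row=\tau_m\cdots\tau_1$, and \emph{rowvacuation} is
\[
 \Rvac=(\tau_m)(\tau_m\tau_{m-1})\cdots(\tau_m\cdots\tau_1).
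\]

\begin{theorem}[\cite{HJ}, {\cite[Sect.\,1--2]{DH}}]\label{dh}
For every $\Delta$, the map $\Rvac$ is an involution, conjugates $\Row$ to $\Row^{-1}$, and satisfies {\rm(i), (iii), (iv), (v)}. For the classical types and $\GR{G}{2}$, it also satisfies {\rm(ii)} and {\rm(vi)}. For $\mathbf A$, $\mathbf B$, $\mathbf C$, it is the involution of \cite{P}.
\end{theorem}

Let $\sigma$ be a diagram automorphism of order $2$ of $\GR{A}{2n-1}$, $\GR{D}{n+1}$ or $\GR{E}{6}$, or of order $3$ of $\GR{D}{4}$. The orthogonal projection to $V^\sigma$ maps $\Delta$ onto a root system $\Delta_\sigma$ of type $\GR{C}{n}$, $\GR{B}{n}$, $\GR{F}{4}$ or $\GR{G}{2}$, respectively. It identifies the poset of $\sigma$-orbits in $\Delta^+$ with $\Delta_\sigma^+$, preserving heights, and the fixed roots become the long roots. Thus the $\sigma$-invariant antichains of $\Delta^+$ are identified with the antichains of $\Delta^+_\sigma$. We call this \emph{folding}. Every $\tau_k$ commutes with folding, hence so do $\Row$ and $\Rvac$.

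\section{Long and short generators}\label{count}

Fix a colouring. If a set of roots $S$ has content $(a,b)$, write $q^S=q_1^aq_2^b$. Put
\[
 \N_\Delta(q_1,q_2)=\sum_{\Gamma\in\AN(\Delta^+)}q^\Gamma .
\]
This polynomial is multiplicative over irreducible components. Let $\Pi_i$ be the set of simple roots of colour $i$.

\begin{theorem}\label{recursion}
If $\Delta$ is irreducible, then for $i=1,2$,
\[
 p_i\,\N_\Delta+(1-q_i)\frac{\partial\N_\Delta}{\partial q_i}
 =\frac{h+2}{2}\sum_{\ap\in\Pi_i}\N_{\Delta(\Pi\setminus\{\ap\})} .
\]
\end{theorem}

The proof takes three lemmas, in which $\Delta$ is irreducible and $i$ is fixed. If $X\lessdot H$, then exactly one irreducible component of $H$ is not contained in $X$. Denote it by $C(X,H)$, and its Coxeter number by $n(X,H)$. Set $e(X,H)=r_i(H)-r_i(X)$.

\begin{lemma}\label{trace}
For $X\in\cL$, we have $\sum_{H\gtrdot X}n(X,H)\,e(X,H)=h\,(p_i-r_i(X))$.
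\end{lemma}

\begin{proof}
An irreducible system $C$ with Coxeter number $h_C$ has $h_C\,r_i(C)$ roots of colour $i$ \cite[VI.1.11, Prop.\,33]{B}. Moreover,
\begin{equation}\label{lap}
 \sum_{\beta\in C}\frac{(x,\beta)^2}{(\beta,\beta)}=h_C\,(x,x)\qquad\text{for $x$ in the span of $C$}.
\end{equation}
Indeed, both sides are invariant quadratic forms with trace $\#C$.

Let $X_a$ be the components of $X$, with Coxeter numbers $h_a$. The sets $H\setminus X=C(X,H)\setminus X$, for $H\gtrdot X$, partition $\Delta\setminus X$. Summing over $\Delta\setminus X$ and using \eqref{lap} with a unit vector $x$ in the span of $X_a$, we obtain
\[
 \sum_{H:\ X_a\subset C(X,H)}\bigl(n(X,H)-h_a\bigr)=h-h_a .
\]
The number of roots of colour $i$ in $H\setminus X$ is
\[
 n(X,H)\,e(X,H)+\sum_{a:\ X_a\subset C(X,H)}\bigl(n(X,H)-h_a\bigr)\,r_i(X_a).
\]
Summation over $H$ now gives
\[
 hp_i-\sum_ah_a\,r_i(X_a)=\sum_Hn(X,H)\,e(X,H)+\sum_a(h-h_a)\,r_i(X_a),
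\]
which is the assertion.
\end{proof}

Consider matrices and column vectors indexed by $\cL$. Let $\zeta=\mu^{-1}$ be the incidence matrix. Let $M(X,H)=n(X,H)$ if $X\lessdot H$, and $M(X,H)=0$ otherwise. Let $R$ be diagonal with entries $p_i-r_i(X)$. Set
\[
 L=\mu M\zeta,\qquad \chi_t(X)=\chi_{X,\Delta}(t),\qquad \psi_t=\frac{R\chi_t}{t-1}.
\]
The matrix $L$ is nilpotent. The entries of $\psi_t$ are polynomials, since $\chi_1(X)=0$ for $X\ne\Delta$ and $R(\Delta,\Delta)=0$.

\begin{lemma}\label{flow}
We have $L\chi_t=h\,\partial_t\chi_t$ and $L\psi_t=h\,\partial_t\psi_t$.
\end{lemma}

\begin{proof}
The vector $v_t=\zeta\chi_t$ has entries $t^{p-r(X)}$. Adding the two colours in Lemma~\ref{trace}, we get $Mv_t=h\,\partial_tv_t$. This is the first identity.

Put $b(X,Y)=\chi'_{X,Y}(1)$. Taking $t=1$ in the first identity gives $L(X,\Delta)=h\,b(X,\Delta)$. Now let $Y\in\cL$ have components $Y_a$, with Coxeter numbers $h_a$. The interval $[\varnothing,Y]$ is the product of the lattices of the $Y_a$. On this interval, $\zeta$ is a tensor product, while $M$ and $L$ are Kronecker sums of the corresponding matrices of the $Y_a$. So, for $X\subset Y$, we have $L(X,Y)=h_a\,b(X,Y)$ if $Y_a$ is the only component not contained in $X$. In all other cases, both $L(X,Y)$ and $b(X,Y)$ vanish. By Lemma~\ref{trace} applied to $Y_a$,
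\begin{equation}\label{comm}
 (RL-LR)(X,Y)=\bigl(r_i(Y)-r_i(X)\bigr)L(X,Y)=b(X,Y)\sum_{X\lessdot H\subset Y}n(X,H)\,e(X,H).
\end{equation}

Fix $H\gtrdot X$. For $Z\supset H$, Weisner's theorem \cite[3.9]{St} says that the sum of $\mu(X,Z')$ over all $Z'\supset X$ with $Z'\vee H=Z$ is zero. Each such $Z'$ either equals $Z$ or is covered by it. Hence, for $Y\supset H$,
\[
 \frac{\chi_{X,Y}(t)}{t-1}=-\sum_{H\subset Z\subset Y}\mu(X,Z)\,t^{r(Y)-r(Z)} .
\]
Using this first with $t=1$ and then with $Y=\Delta$, we find
\[
 \sum_{Y\supset H}b(X,Y)\chi_t(Y)=-\sum_{Z\supset H}\mu(X,Z)\sum_{Y\supset Z}\chi_t(Y)
 =-\sum_{Z\supset H}\mu(X,Z)\,t^{p-r(Z)}=\frac{\chi_t(X)}{t-1}.
\]
The right-hand side does not depend on $H$. Therefore \eqref{comm} and Lemma~\ref{trace} give $(RL-LR)\chi_t=h\psi_t$. Finally,
\[
 L\psi_t=\frac{RL\chi_t-h\psi_t}{t-1}=h\,\frac{R\,\partial_t\chi_t-\psi_t}{t-1}=h\,\partial_t\psi_t .\qedhere
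\]
\end{proof}

For $X\subset Y$, with $Y_a$ and $h_a$ as above, define
\[
 f(X,Y)=(-1)^{r(Y)-r(X)}\prod_a\chi_{X\cap Y_a,\,Y_a}(-h_a-1).
\]
We set $f(X,Y)=u(X,Y)=0$ if $X\not\subset Y$. Let $\cL_i$ be the set of all $Y\lessdot\Delta$ with $r_i(Y)=p_i-1$.

\begin{lemma}\label{faces}
For $X\in\cL$, we have $(p_i-r_i(X))\,f(X,\Delta)=(h+2)\sum_{Y\in\cL_i}f(X,Y)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{flow} and Taylor's formula, $e^{-L}\chi_t=\chi_{t-h}$ and $e^{-L}\psi_t=\psi_{t-h}$. Let $U$ and $F$ be the matrices obtained from $u$ and $f$ by multiplying the $(X,Y)$-entry by $(-1)^{r(Y)-r(X)}$. On $[\varnothing,Y]$, the matrix $e^{-L}$ is a tensor product over the components of $Y$. So \eqref{zas} and the first equality, applied to each component, give $e^{-L}U=F$.

Count the pairs consisting of a base of $\Delta$ that contains $\Pi(X)$ and an element of colour $i$ of this base outside $\Pi(X)$. Deleting that element leaves a base of some $Y\in\cL_i$, and each base of $Y$ extends in two ways. Thus
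\[
 (p_i-r_i(X))\,u(X,\Delta)=2\sum_{Y\in\cL_i}u(X,Y),
\]
that is, $\psi_{-1}(X)=\sum_{Y\in\cL_i}U(X,Y)$. Applying $e^{-L}$, we get $\psi_{-1-h}(X)=\sum_{Y\in\cL_i}F(X,Y)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{recursion}]
Write $q_j=1+z_j$ for $j=1,2$, so that $q^\Gamma=\sum_{S\subset\Gamma}z^S$. Since $Y$ has $\#W/\#N_W(W_Y)$ conjugates, Theorem~\ref{sommers} gives
\[
 \#W\cdot\N_\Delta=\sum_{Y\in\cL}\chi_{h+1}(Y)\,\#W_Y\sum_{S\subset\Pi(Y)}z^S
 =\sum_{X\in\cL}\#W_X\,z^{\Pi(X)}\sum_{Y\supset X}u(X,Y)\,\chi_{h+1}(Y).
\]
For the second equality, we counted the pairs formed by a base of $Y$ and a subset of it. By \eqref{zas}, $u(X,Y)=\sum_{X\subset Z\subset Y}(-1)^{r(Z)-r(X)}\mu(X,Z)$. Hence the last inner sum equals
\[
 \sum_{Z\supset X}(-1)^{r(Z)-r(X)}\mu(X,Z)\,(h+1)^{p-r(Z)}=f(X,\Delta).
\]
By multiplicativity, it follows that for every $Y\in\cL$,
\[
 \#W_Y\cdot\N_Y=\sum_{X\subset Y}\#W_X\,f(X,Y)\,z^{\Pi(X)} .
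\]
Lemma~\ref{faces} now yields
\[
 \#W\cdot\Bigl(p_i-z_i\frac{\partial}{\partial z_i}\Bigr)\N_\Delta=(h+2)\sum_{Y\in\cL_i}\#W_Y\cdot\N_Y .
\]
Counting once more the bases of $\Delta$ with a marked element of colour $i$, we see that the last sum is $\frac12\,\#W\sum_{\ap\in\Pi_i}\N_{\Delta(\Pi\setminus\{\ap\})}$.
\end{proof}

\begin{corollary}\label{sym}
For any coloured root system, the antichains of content $(a,b)$ and those of content $(p_1-a,p_2-b)$ are equal in number.
\end{corollary}

\begin{proof}
We use induction on $p$, and may assume that $\Delta$ is irreducible. By Theorem~\ref{sommers}, $\widetilde\N=q^\Pi\,\N_\Delta(q_1^{-1},q_2^{-1})$ is a polynomial. Let $D_i=p_i+(1-q_i)\,\partial/\partial q_i$. A check on monomials shows that
\[
 D_i\widetilde\N=q_i^{-1}q^\Pi\,(D_i\N_\Delta)(q_1^{-1},q_2^{-1}).
\]
By Theorem~\ref{recursion} and the induction hypothesis, the right-hand side is $D_i\N_\Delta$. Thus $\N_\Delta-\widetilde\N$ is killed by $D_1$ and $D_2$, so it is a constant multiple of $(q_1-1)^{p_1}(q_2-1)^{p_2}$. It vanishes at $(0,0)$, because $\Pi$ is the only antichain with $p$ elements. Hence it is zero.
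\end{proof}

\section{The ideals with $p-1$ generators}\label{rich}

In this section, $\Delta$ is irreducible. Following \cite{R}, an antichain with $p-1$ elements is called \emph{rich}. To each $\ap\in\Pi$ we attach two sequences.

The first consists of roots. Split $\Pi=\Pi_+\sqcup\Pi_-$ into two sets of pairwise orthogonal roots, and let $c_\pm$ be the product of the reflections in $\Pi_\pm$. For $\ap\in\Pi_\varepsilon$, define $\beta(\ap,1),\dots,\beta(\ap,h)$ as the first $h$ terms of
\[
 \ap,\quad c_{-\varepsilon}\ap,\quad c_{\varepsilon}c_{-\varepsilon}\ap,\quad c_{-\varepsilon}c_\varepsilon c_{-\varepsilon}\ap,\quad\dots
\]
This does not depend on which of the two sets is called $\Pi_+$.

The second consists of antichains. Put $J_\ap=\Pi\setminus\{\ap\}$ and consider the affine line
\[
 \ell_\ap=\{x\in V\mid (x,\gamma)=1\ \text{ for all }\gamma\in J_\ap\}.
\]
No root vanishes identically on it. As $(x,\ap)$ decreases from $+\infty$ to $-\infty$, the point $x\in\ell_\ap$ crosses a sequence of open chambers $w_1^{-1}\cC,w_2^{-1}\cC,\dots$, where $w_1=1$. Set $\Gamma(\ap,j)=w_j(J_\ap)$.

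\begin{theorem}\label{lines}
Each line $\ell_\ap$ crosses exactly $h$ chambers. The rule
\[
 B:\ \beta(\ap,j)\longmapsto\Gamma(\ap,j)\qquad(\ap\in\Pi,\ 1\le j\le h)
\]
is a well-defined bijection from $\Delta^+$ onto the set of rich antichains. The antichains $\{\beta\}$ and $B(\beta)$ are complementary, and $B$ commutes with isomorphisms of based root systems.
\end{theorem}

\begin{proof}
1. We claim that $\ell_\ap$ meets $w^{-1}\cC$ if and only if $w(J_\ap)$ is an antichain in $\Delta^+$. Roots taking the value $1$ at a point of $\cC$ are positive and pairwise incomparable, which proves one implication.

Conversely, let $\Gamma=w(J_\ap)$ be an antichain. For every $S\subset\Gamma$, the set $I(\Gamma)\setminus S$ is an ideal. Choose $x_S\in\cC$ for this ideal as in (\ref{notation}). The vectors $((x_S,\gamma)-1)_{\gamma\in\Gamma}$ lie one in each open orthant of $\mathbb R^\Gamma$, so their convex hull contains $0$. Hence some $x\in\cC$ has $(x,\gamma)=1$ for all $\gamma\in\Gamma$, and then $w^{-1}x\in\ell_\ap$.

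The stabiliser of the set $J_\ap$ has order $[N_W(W_Y):W_Y]$, where $Y=\Delta(J_\ap)$. By Theorem~\ref{sommers}, the number of chambers crossed is therefore $\chi_{Y,\Delta}(h+1)=h$.

2. A rich antichain $\Gamma$ is a base of a parabolic subsystem of corank one, so it lies in exactly two bases of $\Delta$. Hence there are exactly two pairs $(\ap,w)$ with $w(J_\ap)=\Gamma$. By part 1, the map $(\ap,j)\mapsto\Gamma(\ap,j)$ is two-to-one onto the rich antichains.

Let $w_0$ and $w_\ap$ be the longest elements of $W$ and of the Weyl group of $\Delta(J_\ap)$. Put $\bar\ap=-w_0\ap$ and $v=w_0w_\ap$. Then $v(J_\ap)=J_{\bar\ap}$, and $v$ sends the fundamental coweight of $\ap$ to minus that of $\bar\ap$. So $v$ maps $\ell_\ap$ onto $\ell_{\bar\ap}$, reversing the direction. The $(h+1-j)$-th chamber on $\ell_{\bar\ap}$ is thus $(w_jv^{-1})^{-1}\cC$, whence $\Gamma(\bar\ap,h+1-j)=\Gamma(\ap,j)$. Since $v\ne1$, the two pairs of indices are distinct. Consequently, the fibres of our map are the sets
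\begin{equation}\label{fibres}
 \{(\ap,j),\ (\bar\ap,h+1-j)\}.
\end{equation}

3. Each of the two alternating products of $h$ factors $c_\pm$ is a reduced expression of $w_0$ \cite[V, \S6, Ex.\,2]{B}. The inversion sequence of such an expression lists every positive root once. Its terms are the $\beta(\ap,j)$ for which the reflection in $\ap$ occurs in the $j$-th factor. Each pair $(\ap,j)$ arises from exactly one of the two expressions. Hence $(\ap,j)\mapsto\beta(\ap,j)$ is two-to-one onto $\Delta^+$.

If $\ap\in\Pi_\varepsilon$, then $\beta(\ap,h)=w_0c_\varepsilon\ap=\bar\ap$. Read backwards, the sequence of the $\beta(\ap,j)$ therefore starts at $\bar\ap$ and proceeds by applying $c_+$ and $c_-$ alternately. The first factor applied cannot contain the reflection in $\bar\ap$, since $\beta(\ap,h-1)$ is positive. Thus $\beta(\ap,h+1-j)=\beta(\bar\ap,j)$, and the fibres of this map are also the sets \eqref{fibres}.

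This proves that $B$ is a well-defined bijection. The root $\beta(\ap,j)$ is conjugate to $\ap$, and $\Gamma(\ap,j)$ is conjugate to $J_\ap$, which gives complementarity. No choice enters the definition of $B$, so it commutes with isomorphisms.
\end{proof}

\begin{example}
For the central node $\ap_2$ of $\GR{D}{4}$, the first three roots are $\ap_2$, the sum of the simple roots, and the highest root. Their images are $\Pi\setminus\{\ap_2\}$, $\Delta^+(2)$ and $\Delta^+(3)$. So $B$ itself does not satisfy (v).
\end{example}

To adapt $B$ to prescribed values, we use the complementary bijection principle \cite{Go}.

\begin{lemma}\label{sieve}
Let $B:S\to T$ be a bijection of finite sets, and let $\varphi:S_0\to T_0$ be a bijection between subsets. For $x\in S\setminus S_0$, the sequence $Bx,\ B\varphi^{-1}Bx,\ \dots$ reaches $T\setminus T_0$. Its first term in that set defines a bijection $B_\varphi:S\setminus S_0\to T\setminus T_0$.
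\end{lemma}

\begin{proof}
The graph on $S\sqcup T$ with edges $\{x,Bx\}$ and $\{x,\varphi x\}$ is a disjoint union of cycles and paths. Each path joins a point of $S\setminus S_0$ to a point of $T\setminus T_0$.
\end{proof}

If $B$ and $\varphi$ take antichains to complementary ones, then so does $B_\varphi$. Also, $B_\varphi$ commutes with every common symmetry of $B$ and $\varphi$. The next statement provides a bijection of the kind conjectured in \cite[Conj.\,5.4]{Ch}.

\begin{corollary}
There is a bijection $\Phi_\Pi$, defined uniformly and without choices, from the positive roots with support $\Pi$ onto the rich antichains containing no simple root. It takes each root to a complementary antichain.
\end{corollary}

\begin{proof}
We argue by induction on $p$. If $\beta$ has support $J\ne\Pi$, put $\varphi(\beta)=\Phi_J(\beta)\cup(\Pi\setminus J)$. This is a rich antichain whose set of simple roots is $\Pi\setminus J$.

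Conversely, let $\Gamma$ be rich and contain a simple root, and put $J=\Pi\setminus\Gamma$. Then $\Gamma\setminus\Pi$ is an antichain in $\Delta(J)^+$ with $\#J-1$ elements, none of them simple. In each component of $\Delta(J)$ it has fewer elements than the rank, so $J$ is connected. Hence $\varphi$ is a bijection onto the rich antichains containing a simple root. Set $\Phi_\Pi=B_\varphi$.
\end{proof}

\section{The duality for all simple Lie algebras}\label{duality}

\begin{theorem}\label{main}
To every based root system one can attach an involution $*$ of $\AN(\Delta^+)$ in such a way that:
\begin{itemize}
\item[\sf(a)] properties {\rm(i)--(vi)} of {\rm(\ref{conj})} hold;
\item[\sf(b)] $*$ commutes with all isomorphisms of based root systems, including diagram automorphisms;
\item[\sf(c)] $*$ commutes with the four foldings of {\rm(\ref{rvac})};
\item[\sf(d)] $*=\Rvac$ for the classical types and $\GR{G}{2}$.
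\end{itemize}
\end{theorem}

Call an antichain \emph{primitive} if it has support $\Pi$ and contains no simple root. Reduction to such antichains is a standard device, see e.g.\ \cite[Sect.\,4]{BR}. For any antichain $\Gamma$, let $K$ be the support of $\Gamma\setminus\Pi$, and let $K_a$ be its connected components. Then $\Gamma$ is the union of a subset of $\Pi\setminus K$ and of primitive antichains $\Gamma_a\subset\Delta(K_a)^+$. Conversely, every such union is an antichain. Given involutions on the primitive antichains of all the irreducible systems $\Delta(J)$, put
\begin{equation}\label{reduce}
 \Gamma^*=\bigl(\Pi\setminus(K\cup\Gamma)\bigr)\cup\bigcup_a\Gamma_a^* .
\end{equation}
This operation preserves $K$ and complements the set of simple roots of $\Gamma$ inside $\Pi\setminus K$. It is therefore an involution satisfying (i), (iii) and (iv). If each $\Gamma_a^*$ is complementary to $\Gamma_a$ in $\Delta(K_a)$, then $\Gamma^*$ is complementary to $\Gamma$. By Theorem~\ref{dh}, the map $\Rvac$ preserves primitivity and obeys \eqref{reduce}.

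\begin{proof}[Proof of Theorem~\ref{main}]
We construct, by induction on the rank, an involution that preserves primitivity, obeys \eqref{reduce}, takes each antichain to a complementary one, and satisfies (b) and (d). We may assume that $\Delta$ is irreducible.

\emph{Step 1.} If $\Gamma$ is not primitive, then $K\ne\Pi$. Define $\Gamma^*$ by \eqref{reduce}.

\emph{Step 2.} Suppose that $\Delta$ is of type $\GR{E}{6}$, with diagram involution $\sigma$, and that $\Gamma$ is primitive and $\sigma$-invariant. Then $\Gamma$ folds to a primitive antichain of $\GR{F}{4}$. Define $\Gamma^*$ by unfolding the dual of that antichain. An antichain of $\GR{F}{4}$ with $a$ long and $b$ short roots unfolds to one with $a+2b$ roots. Hence $\#\Gamma+\#\Gamma^*=2+2\cdot2=6$.

\emph{Step 3.} If $\Gamma$ is primitive, is not covered by Step 2, and is complementary to $\Rvac\Gamma$, set $\Gamma^*=\Rvac\Gamma$.

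Let $\cD$ be the set of remaining antichains. So far, $*$ is an involution of $\AN(\Delta^+)\setminus\cD$ taking antichains to complementary ones, and it commutes with isomorphisms. By Corollary~\ref{sym}, the parts of $\cD$ of any two complementary contents have the same size.

For the classical types and $\GR{G}{2}$, Theorem~\ref{dh} shows that $\cD$ is empty and that (d) holds. We may therefore assume that $\Delta$ is of type $\GR{F}{4}$ or $\GR{E}{n}$. The members of $\cD$ are primitive, so they have between $1$ and $p-1$ elements.

\emph{Step 4.} Apply Lemma~\ref{sieve} to the bijection $B$ of Theorem~\ref{lines}, taking for $\varphi$ the map $*$ on the one-element antichains outside $\cD$. On the members of $\cD$ with $1$ or $p-1$ elements, define $*$ as $B_\varphi$ or its inverse.

\emph{Step 5.} Number the simple roots as in \cite{B}. Order the positive roots lexicographically by their coefficients, and order the antichains lexicographically as increasing sequences. For each content of size between $2$ and $p-2$, pair the $j$-th smallest member of $\cD$ of that content with the $j$-th largest member of the complementary content.

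For $\GR{E}{6}$, we apply this rule to $\sigma$-orbits instead. By Step 2, every orbit in $\cD$ has two members. We order the orbits by their smaller members. When two orbits are paired, we match smaller member with smaller member, and larger with larger.

This completes the definition. The map $*$ is an involution that preserves primitivity and takes antichains to complementary ones. Together with \eqref{reduce}, this gives (i)--(iv) and (vi).

\emph{Proof of} (b). Only Step 5 refers to a numbering, and the numbering is unique for $\GR{F}{4}$, $\GR{E}{7}$ and $\GR{E}{8}$. For $\GR{E}{6}$, there are two numberings, exchanged by $\sigma$. The pairing of Step 5 commutes with $\sigma$, so both give the same map.

\emph{Proof of} (v). By (d), we need only consider $\GR{F}{4}$ and $\GR{E}{n}$. Formula \eqref{reduce} gives $\Pi^*=\varnothing$, which settles $k=1$ and $k=h$. For $2\le k\le h-1$, the antichain $\Delta^+(k)$ is primitive, and $\Rvac\Delta^+(k)=\Delta^+(h+1-k)$. So for $\GR{F}{4}$, $\GR{E}{7}$ and $\GR{E}{8}$, it is enough to check that these two antichains are complementary.

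In the simply-laced case, $\#\Delta^+(k)$ is the number of exponents that are at least $k$. As the exponents are symmetric under $m\mapsto h-m$, the two sizes add up to $p$. In $\GR{F}{4}$, the numbers of roots of heights $1,\dots,11$ are
\[
 \text{long: }\ 2,1,1,1,2,1,1,0,1,1,1;\qquad\text{short: }\ 2,2,2,2,1,1,1,1,0,0,0,
\]
and complementarity is visible. Finally, (v) for $\GR{E}{6}$ follows from (v) for $\GR{F}{4}$ by Step 2, since folding preserves heights.

\emph{Proof of} (c). For the foldings of $\mathbf A$ and $\mathbf D$, use (d) and the fact that $\Rvac$ commutes with folding. For $\GR{E}{6}$, the primitive antichains were dealt with in Step 2. All proper subsystems $\Delta(J)$ of $\GR{E}{6}$ and $\GR{F}{4}$ have classical components. Hence $*=\Rvac$ on the non-primitive antichains of both systems, and the same fact applies.
\end{proof}

Note that the duals of the antichains with $1$ or $p-1$ elements do not depend on Step 5, in any rank. Indeed, for such antichains, Steps 1, 2 and 4 refer only to antichains of the same kind.

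\section{The case of $\GR{F}{4}$ and an obstruction}\label{last}

We write $abcd$ for the root $a\ap_1+b\ap_2+c\ap_3+d\ap_4$ of $\GR{F}{4}$, where $\ap_1$ and $\ap_2$ are long.

\begin{example}
A direct computation, not needed for our proofs, shows that $\cD$ consists of $16$ of the $105$ antichains of $\GR{F}{4}$. The duality pairs them as in the table, and it agrees with $\Rvac$ on the other $89$.
\begin{center}
\begin{tabular}{c|l|l}
Step & $\Gamma$ & $\Gamma^*$\\ \hline
4 & $1222$ & $0121,\ 1111,\ 1220$\\
4 & $1221$ & $0122,\ 1111,\ 1120$\\
4 & $1121$ & $0122,\ 1111,\ 1220$\\
5 & $0122,\ 1120$ & $0121,\ 1111$\\
5 & $1122,\ 1220$ & $0121,\ 1110$\\
5 & $0120,\ 1111$ & $1122,\ 1231$\\
5 & $0121,\ 1120$ & $1111,\ 1120$\\
5 & $0122,\ 1110$ & $0122,\ 1121$
\end{tabular}
\end{center}
For instance, $B(1121)=\{0111,0120,1100\}$ is already the dual of $\{1231\}$ by Step 3. So the dual of $\{1121\}$ is $B(1231)=\{0122,1111,1220\}$.
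\end{example}

In the classical types, the duality conjugates rowmotion to its inverse. It was observed in \cite{DH} that $\Rvac$ violates (ii) in the four large exceptional types. We now show that no other involution restores this compatibility.

\begin{theorem}\label{nogo}
Let $\Delta$ be of type $\GR{F}{4}$, $\GR{E}{6}$, $\GR{E}{7}$ or $\GR{E}{8}$. Suppose that involutions satisfying {\rm(i)--(iv)} are given for $\Delta$ and all its subsystems $\Delta(J)$. Then $\Row\bigl((\Row\Gamma)^*\bigr)\ne\Gamma^*$ for some $\Gamma\in\AN(\Delta^+)$.
\end{theorem}

\begin{proof}
Assume that equality holds for all $\Gamma$. By (i)--(iii), we have $\{\ap\}^*=\Pi\setminus\{\ap\}=\Row\{\ap\}$ for every $\ap\in\Pi$. Hence $(\Row^{-3}\{\ap\})^*=\Row^4\{\ap\}$.

In $\GR{F}{4}$, seven consecutive steps of rowmotion are
\begin{multline*}
 \{1222\}\to\{1231\}\to\{0122\}\to\{1000\}\to\{0100,0010,0001\}\\
 \to\{1000,0110,0011\}\to\{1100,0120,0111\}\to\{1110,0121\}.
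\end{multline*}
Thus $\{1222\}^*=\{1110,0121\}$, contrary to (ii).

In $\GR{E}{6}$, this chain unfolds to a chain of rowmotion steps, and $\{1000\}$ unfolds to a single simple root. The root $1222$ is long, while $1110$ and $0121$ are short. So the two ends have $1$ and $4$ elements, which again contradicts (ii).

For $\GR{E}{7}$ and $\GR{E}{8}$, it suffices to show that our assumption passes from $\Delta$ to $\Delta'=\Delta(\Pi\setminus\{\ap\})$. Let primes denote the operations in $\Delta'$. For $\Gamma\subset\Delta'$, we have $\Row\Gamma=\Row'\Gamma\cup\{\ap\}$. By (iii) and (iv),
\[
 \Row\bigl((\Row\Gamma)^*\bigr)=\Row'\bigl((\Row'\Gamma)^{*'}\bigr)\cup\{\ap\}
 \quad\text{and}\quad \Gamma^*=\Gamma^{*'}\cup\{\ap\}.
\]
So the equality holds in $\Delta'$, and we can descend to $\GR{E}{6}$.
\end{proof}

It remains open whether Theorem~\ref{lines} extends to an explicit bijection between the antichains with $k$ and with $p-k$ elements for every $k$. Combined with Lemma~\ref{sieve}, such a bijection would remove the ordering from Step 5, provided that it is involutive, commutes with isomorphisms and takes antichains to complementary ones.

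\end{document}
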